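\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\def \Q {\mathbb Q}
\def \R {\mathbb R}
\def \C {\mathbb C}
\def \Z {\mathbb Z}
\DeclareMathOperator{\Ad}{Ad}

\title[Mostow condition for Oeljeklaus-Toma manifolds]
{A short proof of the Mostow condition for Oeljeklaus-Toma manifolds
with one complex place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angella, Otiman and Tardini proved the Mostow condition for
Oeljeklaus-Toma manifolds with one complex place whose number field has no
totally real subfield other than $\Q$. We give a short elementary proof,
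which needs no assumption on the subfields. It rests on the transitivity of
the Galois group and on the linear independence of characters.
\end{abstract}

\maketitle

\section*{Introduction}

A {\em solvmanifold} $\Gamma\backslash G$ is the quotient of a connected,
simply-connected solvable Lie group by a lattice. Its de Rham cohomology can
be larger than the cohomology of the Lie algebra $\mathfrak g$ of $G$. The
two agree when $G$ is completely solvable \cite{hattori}. They also agree
under the {\em Mostow condition} \cite[Corollary 8.1]{mostow}, namely, when
$\Ad(\Gamma)$ and $\Ad(G)$ have the same Zariski closure in
$\mathrm{GL}(\mathfrak g)$.

The {\em Oeljeklaus-Toma manifolds} $X(K,U)$ \cite{oeljeklaus-toma} are
compact complex manifolds built from a number field $K$ and a group of units
$U$. They generalize the Inoue surfaces of type $S^0$ \cite{inoue}, and
H.~Kasuya showed that they are solvmanifolds \cite[Section 6]{kasuya}. They
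are not completely solvable, so it is natural to ask for the Mostow
condition. D.~Angella, A.~Otiman and N.~Tardini established it in
\cite[Theorem 4.3]{aot}, when $K$ has exactly one complex place and no
totally real subfield other than $\Q$. Their proof, the only earlier one
known to us, uses the structure of algebraic groups and the density of
lattices in unipotent groups to reduce to one generator of $U$ at a time. It
then applies a criterion of V.~V.~Gorbatsevich \cite{gorbatsevich}, which is
checked by showing that each generator is a primitive element of $K$ and by
a study of its minimal polynomial.

In this note, we treat all of $U$ at once. A polynomial function on $\Ad(G)$
is a linear combination of characters with polynomial coefficients. These
characters stay distinct on $U$, see Lemma \ref{lem:relations}, so the
function cannot vanish on $\Ad(\Gamma)$ unless all the coefficients do. This
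is the whole proof of Theorem \ref{thm:mostow}. It uses neither the theory
of algebraic groups nor the Gorbatsevich criterion, and it applies to
{\em every} field with one complex place. We then deduce that invariant
forms compute the Morse-Novikov cohomology, see Corollary \ref{cor:twisted},
and we give an example not covered by \cite[Theorem 4.3]{aot}.

The ingredients are classical. Lemma \ref{lem:relations} and its proof are a
special case of the argument of Artin and Weil on the infinity types of
algebraic Hecke characters \cite{weil}, see also
\cite[Chapter II, \S 3]{serre}; a close relative is the theorem of
M.~Mignotte on multiplicative relations among the conjugates of a Pisot
number \cite{mignotte}. Testing Zariski density on characters is the usual
method for diagonalizable groups. On Oeljeklaus-Toma manifolds, products of
distinct embeddings that are trivial on $U$ appear in
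\cite[Proposition 2.3]{oeljeklaus-toma} and in the computation of the de Rham
and twisted cohomologies by N.~Istrati and A.~Otiman \cite{istrati-otiman}.
What we add is the remark that these ideas give the Mostow condition
directly.

\section{Oeljeklaus-Toma manifolds as solvmanifolds}

This section only fixes notation, following \cite{oeljeklaus-toma} and
\cite[Section 6]{kasuya}.

Let $K$ be a number field of degree $n=s+2$, with $s\geq1$ real embeddings
$\sigma_1,\ldots,\sigma_s$ and two non-real embeddings $\sigma_{s+1}$ and
$\sigma_{s+2}=\overline{\sigma}_{s+1}$. The map
$\sigma:=(\sigma_1,\ldots,\sigma_{s+1})$ sends the ring of integers
$\mathcal O_K$ onto a lattice in $V:=\R^s\times\C$. Let $U$ be an
{\em admissible} group of totally positive units, that is, one whose image
under
$$ \ell(u) := \bigl(\log\sigma_1(u),\ldots,\log\sigma_s(u)\bigr) $$
is a lattice in $\R^s$. (Lattices are always co-compact.) Any $u\in U$ has
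norm $1$, whence
\begin{equation}\label{eq:modulus}
\log|\sigma_{s+1}(u)| \;=\; \log|\sigma_{s+2}(u)|
\;=\; -\frac12\sum_{j=1}^s\log\sigma_j(u) \;.
\end{equation}

Fix any linear form $c\colon\R^s\to\R$ such that $c(\ell(u))$ is an argument
of $\sigma_{s+1}(u)$ for every $u\in U$; it suffices to prescribe $c$ on a
basis of $\ell(U)$. Define characters
$\chi_1,\ldots,\chi_n\colon\R^s\to\C^\times$ by $\chi_j(\xi):=\exp(\xi_j)$
for $j\leq s$, and by
$$ \chi_{s+1}(\xi) := \exp\Bigl(-\tfrac12(\xi_1+\cdots+\xi_s)
+\sqrt{-1}\,c(\xi)\Bigr) \;, \qquad \chi_{s+2} := \overline{\chi}_{s+1} \;. $$
They satisfy
\begin{equation}\label{eq:chi}
\chi_1\cdots\chi_n=1 \qquad\text{and}\qquad
\chi_j(\ell(u))=\sigma_j(u) \quad\text{for } u\in U \;.
\end{equation}
For $m\in\Z^n$, we write $\chi^m:=\prod_j\chi_j^{m_j}$ and
$\sigma^m:=\prod_j\sigma_j^{m_j}$.

Let $\R^s$ act on $V$ by
$\varphi:=\mathrm{diag}(\chi_1,\ldots,\chi_{s+1})$. The Oeljeklaus-Toma
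manifold is $X(K,U)=\Gamma\backslash G$, where
$$ G := \R^s\ltimes_\varphi V \;, \qquad
\Gamma := \ell(U)\ltimes_\varphi\sigma(\mathcal O_K) \;, $$
with product $(\xi,v)(\eta,w)=(\xi+\eta,\,v+\varphi(\xi)w)$. The conjugate
of $(\eta,w)$ by $(\xi,v)$ is $(\eta,\,\varphi(\xi)w+v-\varphi(\eta)v)$.
Differentiating at the identity, we find that, on
$\mathfrak g=\R^s\oplus V$,
\begin{equation}\label{eq:Ad}
\Ad(\xi,v)\,(\eta,w) \;=\;
\bigl(\eta,\;\varphi(\xi)w-d\varphi_0(\eta)v\bigr) \;.
\end{equation}

\section{Mostow condition for Oeljeklaus-Toma manifolds}

We first show that the norm gives the only multiplicative relation among the
embeddings on $U$.

\begin{lem}\label{lem:relations}
If $m\in\Z^n$ and $\sigma^m(u)=1$ for all $u\in U$, then $m_1=\cdots=m_n$.
\end{lem}

\begin{proof}
Set $\mu:=\frac12(m_{s+1}+m_{s+2})$. Taking $\log|\cdot|$ and using
\eqref{eq:modulus}, we get $\sum_{j=1}^s(m_j-\mu)\,\xi_j=0$ for all
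$\xi\in\ell(U)$. Since $\ell(U)$ spans $\R^s$, we have
$m_1=\cdots=m_s=\mu$, and so $m_1+\cdots+m_n=n\mu$. Thus, {\em in any such
relation, the exponent of $\sigma_1$ is the mean of all the exponents}.

The Galois group over $\Q$ of the field generated by
$\sigma_1(K),\ldots,\sigma_n(K)$ permutes the embeddings transitively. Given
$i$, apply to the relation an element $\tau$ with
$\tau\circ\sigma_i=\sigma_1$. We obtain a relation with the same exponents
in another order, in which $\sigma_1$ has exponent $m_i$. Hence every $m_i$
equals the mean.
\end{proof}

We will use Dedekind's lemma: distinct homomorphisms from a group to
$\C^\times$ are linearly independent over $\C$, see {\itshape e.g.}
\cite[Chapter VI, Theorem 4.1]{lang}.

\begin{thm}\label{thm:mostow}
Every Oeljeklaus-Toma manifold $X(K,U)=\Gamma\backslash G$ with exactly one
complex place satisfies the Mostow condition.
\end{thm}

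\begin{proof}
Let $P$ be a polynomial in the matrix entries, with real or complex
coefficients, that vanishes on $\Ad(\Gamma)$. We must show that it vanishes
on $\Ad(G)$.

By \eqref{eq:Ad}, the entries of $\Ad(\xi,v)$ in a basis of $\mathfrak g$
are complex linear combinations of $1$, of the real coordinates of $v$, and
of $\chi_1(\xi),\ldots,\chi_n(\xi)$. Expand $P$, and cancel the factor
$\chi_1\cdots\chi_n=1$ from each monomial as often as possible. This gives a
finite sum
\begin{equation}\label{eq:expansion}
P\bigl(\Ad(\xi,v)\bigr) \;=\; \sum_{m} p_m(v)\,\chi^m(\xi) \;,
\end{equation}
where each $m\in\Z^n$ has $\min_j m_j=0$, and each $p_m$ is a complex-valued
polynomial on the real vector space $V$. No two of these $m$ differ by a
multiple of $(1,\ldots,1)$. By Lemma \ref{lem:relations}, the corresponding
characters $\sigma^m$ of $U$ are therefore distinct.

Fix $v\in\sigma(\mathcal O_K)$. By \eqref{eq:chi} and the assumption on $P$,
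$$ \sum_m p_m(v)\,\sigma^m(u) \;=\; 0 \qquad\text{for all } u\in U \;, $$
so Dedekind's lemma gives $p_m(v)=0$ for every $m$. In the coordinates of a
basis of the lattice $\sigma(\mathcal O_K)$, each polynomial $p_m$ thus
vanishes on $\Z^n$, and so it is zero. By \eqref{eq:expansion}, $P$ vanishes
on $\Ad(G)$.
\end{proof}

\section{Twisted cohomology and examples}

\subsection{Morse-Novikov cohomology}
The {\em Morse-Novikov cohomology} with respect to a closed real $1$-form
$\vartheta$ is the cohomology of $d_\vartheta\omega:=
d\omega-\vartheta\wedge\omega$. We use the theorem of Mostow with
coefficients \cite[Theorem 8.1]{mostow}, \cite[Theorem 7.26]{raghunathan}:
if $\rho$ is a finite-dimensional representation of $G$ such that $\Gamma$
and $G$ have images with the same Zariski closure under $\rho\oplus\Ad$,
then invariant forms compute the cohomology of the solvmanifold
$\Gamma\backslash G$ with values in the flat bundle defined by $\rho$. For
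the following consequence, compare \cite[Proposition 3.2]{aot}; the groups
themselves are computed by other methods in \cite{istrati-otiman}.

\begin{cor}\label{cor:twisted}
Let $X(K,U)$ be an Oeljeklaus-Toma manifold with exactly one complex place,
and let $\vartheta$ be an invariant closed real $1$-form. Then the inclusion
of the invariant forms induces an isomorphism in $d_\vartheta$-cohomology.
\end{cor}

\begin{proof}
Since $[\mathfrak g,\mathfrak g]=V$, we have $\vartheta=d\lambda$ on $G$,
with $\lambda$ a real linear form in $\xi$. Then $d_\vartheta$ is the
differential with coefficients in $\rho:=\exp(-\lambda)$, and we have to
check the density hypothesis for $\rho\oplus\Ad$.

The proof of Theorem \ref{thm:mostow} applies with the characters
$\rho^k\chi^m$ in place of $\chi^m$, provided that distinct ones remain
distinct on $\ell(U)$. So, let $\psi=\rho^k\chi^m$ be trivial on $\ell(U)$,
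with $k\in\Z$ and $m\in\Z^n$, and set $r:=m_{s+1}-m_{s+2}$. Then
$\psi/\overline\psi=\chi_{s+1}^{r}\chi_{s+2}^{-r}$ is trivial on $\ell(U)$
as well. Lemma \ref{lem:relations}, applied to $(0,\ldots,0,r,-r)$, gives
$r=0$. Hence $\psi$ is the exponential of a real linear form. This form
vanishes on the lattice $\ell(U)$, so $\psi=1$.
\end{proof}

\subsection{Examples}
The first example recovers \cite[Proposition 4.2]{aot}.

\begin{exa}[Inoue surfaces of type $S^0$]
Let $A\in\mathrm{SL}(3;\Z)$ have a real eigenvalue $\alpha>1$ and two
non-real ones. Its characteristic polynomial has no root $\pm1$, so it is
irreducible over $\Q$. Take $K=\Q(\alpha)$ and $U=\langle\alpha\rangle$. The
Inoue surface $S^0_A$ is the quotient of $G$ by
$\ell(U)\ltimes_\varphi\Lambda$, for a $U$-stable lattice $\Lambda\subset V$.
The proof of Theorem \ref{thm:mostow} uses nothing about
$\sigma(\mathcal O_K)$ except that it is a lattice, so $S^0_A$ satisfies the
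Mostow condition.
\end{exa}

The second one shows the advantage of not separating the generators of $U$.

\begin{exa}[A field with a totally real subfield]
Let $\alpha=\sqrt[4]{2}$ and $K=\Q(\alpha)$. Then $s=2$, there is one complex
place, and $K\supset\Q(\sqrt2)$. The totally positive units
$u_1:=(1+\sqrt2)^2$ and $u_2:=(1+\alpha)^2$ generate an admissible group
$U$, because the two entries of $\ell(u_1)$ are equal and positive, while
those of $\ell(u_2)$ have opposite signs. Theorem \ref{thm:mostow} applies
to $X(K,U)$.

Since $\sigma_3(u_1)=(1-\sqrt2)^2>0$, we may choose $c(\ell(u_1))=2\pi$.
Then $\chi_3=\chi_4$ holds on $\Z\,\ell(u_1)$ but not on $\R\,\ell(u_1)$. So
the cyclic group $\varphi(\Z\,\ell(u_1))$ is not Zariski dense in the
one-parameter group $\varphi(\R\,\ell(u_1))$, although $\Ad(\Gamma)$ is
Zariski dense in $\Ad(G)$.
\end{exa}

\end{document}
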